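\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf What Hierarchical Empirical Likelihood Estimates: Cauchy Limits and Posterior Collapse in Spatial Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}
We determine the large-sample behavior of semiparametric hierarchical empirical likelihood (SHEL) models, in which an empirical likelihood serves as the data model for a latent Gaussian process with one value per observation. For the usual mean and variance equations and a broad class of spatial priors, the empirical likelihood acts asymptotically as a parametric Cauchy likelihood. For independent effects and for proper conditional autoregressions on irregular planar lattices, the marginal posteriors of the two models merge. Next, we find a sharp threshold in the Fay-Herriot model with normal errors. If the latent covariance is smaller than the sampling covariance, the posterior of the variance component collapses to zero, and the average coverage of credible intervals for the random effects tends to zero. Adding higher moment equations does not prevent this. More generally, no fixed set of smooth unbiased estimating equations gives a calibrated posterior. Finally, we show that raising the empirical likelihood to a diverging power restores consistency and recovers the kriging distribution.

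\section{Introduction}

Owen (1988) showed that a likelihood ratio can be formed without a parametric model, and Qin and Lawless (1994) extended this empirical likelihood (EL) to general estimating equations. Lazar (2003) proposed using it in Bayes' theorem and examined the proposal through the coverage criterion of Monahan and Boos (1992). For a parameter of fixed dimension the resulting posterior is now well understood. Grend\'ar and Judge (2009) and Ghosh and Chaudhuri (2019) prove consistency. Normal approximations are given by Yang and He (2012) and Zhong and Ghosh (2016), and by Chib et al. (2018) for the exponentially tilted empirical likelihood (ETEL) of Schennach (2005). Hjort et al. (2009) and Chang et al. (2024) let the number of estimating equations grow. In all of this work the equations identify the parameter.

Hierarchical models fall outside this theory. Chaudhuri and Ghosh (2011) used two estimating equations to build a likelihood for $n$ small area means. Porter et al. (2015) developed the idea into the general SHEL framework, in which a latent process carries the spatial dependence. The aim is to predict that process, with a measure of uncertainty, without choosing a distribution for the data. Computation has been studied by Chaudhuri et al. (2017) and empirical performance by Jahan et al. (2022). To our knowledge, it has not been determined what such a posterior converges to, or whether it is valid.

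We answer both questions. The SHEL posterior behaves like that of a parametric model with Cauchy errors, and the data select only the location and scale of those errors. This gives it resistance to outliers, but it does not give valid inference. In the normal Fay-Herriot (FH) model (Fay and Herriot, 1979) with independent effects and equal sampling variances, the posterior discards the random effects when their variance is below the sampling variance, and it overshrinks them when their variance is above it. Other estimating equations do not restore calibration. A diverging power of the EL gives consistency for every error distribution with four moments.

Replacing a constraint by a tilted measure is the idea behind Gibbs conditioning and the equivalence of ensembles (Csisz\'ar, 1984; Deuschel et al., 1991), and our first theorem is of that type. Here the constraint is soft, and the posterior violates it by a fixed amount. The EL under violated constraints is studied for independent samples by Ghosh and Chaudhuri (2019). Our result on planar lattices uses the rounding argument of Aizenman and Wehr (1990), in the multiscale form due to Dario et al. (2021), which we adapt to unbounded variables.

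Section 2 defines the models. Section 3 identifies the limiting data model. Section 4 treats collapse, calibration and consistency in the spatial FH model, and Section 5 discusses the scope of the results. The proofs are in Appendices A--E.

\section{Hierarchical Empirical Likelihood Models}

\subsection{The SHEL Posterior}

Let $Z_1,\ldots,Z_n$ be observations, $x_1,\ldots,x_n\in\mathbb R^p$ covariates, and $Y$ a latent vector with prior $\pi=N(0,\Sigma)$. The EL depends on $Y$ through standardized residuals $r_i=\rho_i(Y_i)$. Porter et al. (2015) use two forms:
\begin{align}
\text{FH data:}\quad&r_i=Z_i-x_i^\top\beta-Y_i,\tag{1}\\
\text{counts:}\quad&r_i=(Z_i-\theta_i)/\sqrt{\theta_i},\qquad \theta_i=\exp(x_i^\top\beta+Y_i).\tag{2}
\end{align}
In (1), each of $Z_i$, $x_i$ and $Y_i$ has been divided by the known sampling standard deviation. For an estimating function $m:\mathbb R\to\mathbb R^J$, the EL is
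\[
R=\sup\Big\{\prod_{i=1}^n nw_i:\ w_i>0,\ \sum_i w_i=1,\ \sum_i w_i\,m(r_i)=0\Big\}\le1,
\]
with $R=0$ if there are no such weights. Unless stated otherwise, $m(x)=(x,x^2-1)^\top$, which gives the equations of Chaudhuri and Ghosh (2011). We study the posterior
\[
\Pi\ \propto\ R^t\times\text{prior}.
\]
The SHEL model has $t=1$. We allow any fixed $t>1/2$ until Section 4.3, because the dependence on $t$ leads to the correction given there.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\mathcal W_k$ for the Wasserstein distance of order $k$. The positive constants $c_0,C_0$ in our conditions do not depend on $n$. Neither do $c,C$, which may change from line to line.

\subsection{Empirical Likelihood and the Cauchy Family}

Put $d_\lambda(x)=1+\lambda^\top m(x)$. If every $d_\lambda(r_i)$ is positive, the arithmetic-geometric mean inequality, applied to the numbers $nw_id_\lambda(r_i)$, gives
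\begin{equation}
R\le\prod_{i=1}^n d_\lambda(r_i)^{-1}.\tag{3}
\end{equation}
Equality holds if $\sum_i m(r_i)/d_\lambda(r_i)=0$, and then $\lambda$ is the usual Lagrange multiplier $\widehat\lambda$ (Owen, 2001).

For the mean and variance equations, let $\Lambda$ be the open ellipse $\{\lambda_1^2<4\lambda_2(1-\lambda_2)\}$. Its points correspond one-to-one to pairs $\mu\in\mathbb R$, $\gamma>0$ through
\begin{equation}
d_\lambda(x)=\frac{(x-\mu)^2+\gamma^2}{1+\mu^2+\gamma^2}.\tag{4}
\end{equation}
Thus $1/d_\lambda$ is proportional to the Cauchy density with location $\mu$ and scale $\gamma$, and $d_\lambda^{-t}$ is proportional to a Student density with $2t-1$ degrees of freedom. In classical EL theory $\widehat\lambda\to0$, so (4) plays no role. We show that in a hierarchical model $\widehat\lambda$ settles inside $\Lambda$.

\subsection{Spatial Priors}

In this subsection and in Section 3 we condition on the hyperparameters. We use four conditions.
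\begin{itemize}
\item[(C1)] $\|\Sigma\|\le C_0$. For each $\eta>0$ there is $b(\eta)$, independent of $n$, with the following property. After at most $\eta n$ sites are deleted, the others can be split into blocks of size at most $b(\eta)$ so that their covariance matrix is within $\eta$ of its block-diagonal part in operator norm.
\item[(C2)] Each $\rho_i$ is continuously differentiable, with $|\rho_i'|\le L_i(1+|\rho_i|)$ and $\log(1+|\rho_i(0)|)\le L_i$, where $\sum_iL_i^4\le C_0n$.
\item[(C3)] There is a set $\mathcal S$ of at least $c_0n$ sites such that $\Sigma_{\mathcal{SS}}\succeq c_0I$, and $L_i\le C_0$ and $|\rho_i'|\ge c_0$ for $i\in\mathcal S$.
\item[(C4)] $n^{-1}\sum_iE_\pi\min(r_i^2,C_0)\ge1+c_0$.
\end{itemize}

Condition (C1) requires neither stationarity nor a regular grid. It holds for sites $s_i\in\mathbb R^d$ at mutual distances at least $c$ if $|\Sigma_{ij}|\le C(1+|s_i-s_j|)^{-d-c}$: delete the sites near the faces of a suitably shifted grid of large cubes. If also $\Sigma_{ii}\ge c$, any sufficiently separated subset of the sites satisfies the matrix inequality in (C3).

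For (1), the requirements on $\rho_i$ hold whenever $|Z-X\beta|^2\le Cn$. For (2) we have $|\rho_i'|=(r_i^2+4Z_i)^{1/2}/2$. They therefore hold if the $x_i^\top\beta$ are bounded, $\sum_iZ_i^2\le Cn$, and a fixed fraction of the counts are nonzero.

Condition (C4) says that a draw from the prior leaves overdispersed residuals. This is the usual situation when there is a true latent field $Y^0$. Averaged over the data and the prior, $Er_i^2\ge1+\operatorname{var}Y_i^0$ in (1), and $Er_i^2\ge E\exp(Y_i^0-Y_i)>1$ in (2) at the true $\beta$.

\section{The Limiting Data Model}

\subsection{General Spatial Priors}

For $\lambda\in\Lambda$, define the parametric likelihood $\mathcal L_\lambda(Y)=\prod_id_\lambda(r_i)^{-t}$ and put $F(\lambda)=n^{-1}\log E_\pi\mathcal L_\lambda$. In the first theorem the data are fixed numbers.

\begin{theorem}
Assume (C1)--(C4). Then $F$ has a unique minimizer $\lambda^*$, which stays in a fixed compact subset of $\Lambda$. Write $\mathcal L^*=\mathcal L_{\lambda^*}$, and let $Q\propto\mathcal L^*\pi$ be the corresponding parametric posterior.
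\begin{itemize}
\item[(a)] The marginal likelihoods satisfy $e^{-o(n)}E_\pi\mathcal L^*\le E_\pi R^t\le E_\pi\mathcal L^*$, and $d\Pi/dQ\le e^{o(n)}$ everywhere.
\item[(b)] For each $\eps>0$ there is $c>0$ such that, for large $n$, the following holds with $\Pi$-probability at least $1-e^{-cn}$. We have $|\widehat\lambda(Y)-\lambda^*|\le\eps$, and
\[
\Big|\log\frac{R^t(y)}{R^t(Y)}-\log\frac{\mathcal L^*(y)}{\mathcal L^*(Y)}\Big|\le\eps k
\]
for every $y$ that differs from $Y$ in $k\le cn$ coordinates.
\end{itemize}
All bounds depend only on $t$, $c_0$, $C_0$, $b(\cdot)$ and $\eps$.
\end{theorem}

Appendix A contains the proof. Part (b) places no limit on the size of the $k$ changes. Hence the full conditional distributions of the SHEL model are asymptotically those of a Cauchy data model, tails included. When $\Sigma$ is diagonal, $Q$ is a product measure, so the marginal posteriors $\Pi_i$ and $Q_i$ of $Y_i$ merge in total variation, uniformly in $i$. The Cauchy score is bounded and redescending. This offers an explanation for the resistance to an outlying county that Porter et al. (2015) report in their analysis of sudden infant deaths.

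\subsection{Lattice Priors}

Under dependence, two distributions can have nearly the same full conditionals and different marginals. The next theorem excludes this for proper conditional autoregressions (CAR) in the plane, at any fixed strength of dependence. Write $a=Z-X\beta$.

\begin{theorem}
Consider the residuals (1). Let the sites lie in a square of area $C_0n$, at mutual distances at least $c_0$. Suppose that $\Omega=\Sigma^{-1}$ has eigenvalues in $[c_0,C_0]$, that $\Omega_{ij}\le0$ for $i\ne j$, and that $\Omega_{ij}=0$ for sites more than $C_0$ apart. Suppose that $a=a^\circ+c_0\zeta$, where $\zeta\sim N(0,I)$ is independent of $a^\circ$, and that $|a|^2\le C_0n$ and (C4) hold with probability tending to one. Then
\[
\frac1n\sum_{i=1}^n\mathcal W_1(\Pi_i,Q_i)\to0\quad\text{in probability.}
\]
\end{theorem}

The proof is in Appendix B. The representation of $a$ holds for any error distribution if the true latent field is Gaussian, is independent of the errors, and has covariance at least $c_0^2I$. Thus, at all but $o(n)$ sites, the SHEL posterior and its mean are asymptotically those of the CAR model with Cauchy errors.

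\section{The Spatial Fay-Herriot Model}

We now place a prior on $\xi=(\beta,A)$ and take $Y\mid\xi\sim\pi_\xi=N(0,AK)$, with $K$ known. The data are generated by
\begin{equation}
Z=X\beta_0+Y^0+e,\qquad Y^0\sim N(0,A_0K),\quad A_0>0.\tag{5}
\end{equation}
The $e_i$ are independent of $Y^0$ and i.i.d.\ with a law $P_0$ of mean zero and variance one. Theorems 3 and 5 use the following condition, which does not include the blocking in (C1).
\begin{itemize}
\item[(M)] $|x_i|\le C_0$ and $X^\top X\succeq c_0nI$. Also $\|K\|\le C_0$, $K_{ii}\ge c_0$, and $K_{\mathcal{SS}}\succeq c_0I$ for some $\mathcal S$ with $|\mathcal S|\ge c_0n$. The prior of $\xi$ is proper and has a density bounded below on compact subsets of $\mathbb R^p\times(0,\infty)$.
\end{itemize}
The prior may depend on the data if these lower bounds hold with probability tending to one. This admits the $g$-prior of Porter et al. (2015).

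\subsection{Collapse of the Variance Component}

\begin{theorem}
Assume (5) and (M), with $P_0=N(0,1)$. Let $J\ge2$ be even, and use the equations $\sum_iw_ir_i^j=Ee_1^j$ for $j=1,\ldots,J$. The following limits hold in probability, for every $\eta>0$.
\begin{itemize}
\item[(a)] If $tA_0\|K\|\le1-c_0$, then $\Pi(A>\eta)\to0$ and $\Pi(|Y|^2>\eta n)\to0$. If $J=2$, also $\Pi(|\beta-\beta_0|>\eta)\to0$.
\item[(b)] If $K=I$, $J=2$ and $tA_0>1$, then $\Pi(A<c)\to0$ for some $c>0$, and
\[
\Pi\big\{n^{-1}Y^\top(Z-X\beta_0)>A_0-1/t+\eta\big\}\to0 .
\]
\end{itemize}
\end{theorem}

Appendix C gives the proof. Take $t=1$. In the original units, the hypothesis of (a) says that the latent covariance matrix is uniformly smaller than the sampling covariance matrix, which is the case in which small area methods are most needed. All but $o_P(n)$ of the equal-tailed credible intervals for the $Y_i$ then shrink to zero. Since $Y_i^0$ is normal with variance at least $A_0c_0$, \emph{their average coverage tends to zero} at every nominal level. When $J=2$, the same is true for the area means $x_i^\top\beta+Y_i$.

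Part (b) shows that the threshold is sharp. It also shows overshrinkage above the threshold, because the same statistic evaluated at $Y^0$ tends to $A_0$. Porter et al. (2015, Table 1) report posterior medians of $A$ equal to $0.008$ for the independence EL model and $0.142$ for its normal counterpart. One data set cannot test an asymptotic result, but the discrepancy has the direction that (a) suggests.

\subsection{Other Estimating Equations}

The next result allows general errors, general estimating equations and an arbitrary covariance matrix. It also covers the ETEL, which is $\prod_inw_i$ evaluated at the feasible weights of maximum entropy. Let $\widehat P_r$ be the empirical distribution of the residuals, and put $u=(I+A_0K)^{-2}(Z-X\beta_0)$.

\begin{theorem}
Assume (5), with $E|e_1|^k<\infty$ for some $k\ge2$. Suppose that $Em(e_1)=0$, that no nontrivial linear combination of the components of $m(e_1)$ vanishes almost surely, and that
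\[
|m(x)-m(y)|\le C_0|x-y|(1+|x|+|y|)^{k-1}.
\]
Let $\Pi$ be formed from the EL or the ETEL, with any proper prior on $\xi$. For constants $A_1,\kappa>0$ and any $\eta_n\to0$, put
\[
\mathcal E_n=\{A\le A_1,\ \ \mathcal W_k(\widehat P_r,P_0)\le\eta_n,\ \ u^\top Y\ge\kappa n\}.
\]
Then $\Pi(\mathcal E_n)\to0$ in probability. If $A_1\ge A_0$, $\tr\{A_0K(I+A_0K)^{-2}\}\ge2\kappa n$, and $\eta_n\to0$ slowly enough, then $(\beta_0,A_0,Y^0)\in\mathcal E_n$ with probability tending to one.
\end{theorem}

This is proved in Appendix D. The true field is correlated with the data and leaves residuals with the right distribution. A posterior draw with bounded $A$ cannot do both. The complement of $\mathcal E_n$ has posterior probability tending to one and coverage tending to zero, even if $\xi$ is known, so the criterion of Monahan and Boos (1992) fails.

The trace condition holds for some $\kappa$ if a fixed fraction of the eigenvalues of $K$ lie in $[c,C]$. The matrix may be singular and its norm unbounded, as for the lattice prior of Hughes and Haran (2013).

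\subsection{A Consistent Version}

The degrees of freedom $2t-1$ and the threshold $1/t$ both suggest letting $t$ grow. We return to the mean and variance equations and put $\Gamma_0=I+A_0K$.

\begin{theorem}
Assume (5), (M) and $Ee_1^4<\infty$. Let $t=t_n\to\infty$ with $t_n/n\to0$. Then the posterior of $(\beta,A)$ is consistent. Moreover, a posterior draw $Y$ can be coupled with a draw $\widetilde Y$ from the kriging distribution
\[
N\big(A_0K\Gamma_0^{-1}(Z-X\beta_0),\ A_0K\Gamma_0^{-1}\big)
\]
so that $n^{-1}|Y-\widetilde Y|^2\to0$ in probability.
\end{theorem}

The proof is in Appendix E. In a Metropolis-Hastings sampler, the only change is to raise the EL ratio to the power $t_n$. The kriging mean is minimax for squared error over errors with mean zero and variance one, because its risk is the same for all of them and it is the Bayes rule for normal errors.

\section{Discussion}

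A fixed number of estimating equations does not make a hierarchical data model nonparametric. With $n$ latent values, the mean and variance equations select a Student model, and the power of the EL sets its degrees of freedom. The usual power gives the Cauchy model, which is robust but need not estimate the variance component consistently. A diverging power gives the normal model and consistency, but gives up that robustness.

The results have limits. They concern growing domains, not infill sampling. Theorem 1 needs a bounded covariance, so it does not cover intrinsic lattice priors, although Theorem 4 covers their proper reduced-rank versions. Agreement of marginal posteriors is proved for independent effects and for planar CAR priors with residuals (1). The exact threshold in Theorem 3 uses normal errors. Theorem 5 gives consistency for $(\beta,A)$ but makes no claim about the coverage of their credible intervals.

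\section*{Appendix A: Proof of Theorem 1}

We use two standard facts about $\zeta\sim N(0,I_n)$ (Ledoux, 2001). Let $f$ be $L$-Lipschitz, and let $\nu$ have density proportional to $e^f$ with respect to $N(0,I_n)$. Then
\begin{equation}
Ee^{f(\zeta)-Ef(\zeta)}\le e^{L^2/2},\qquad \mathcal W_2^2\{\nu,N(0,I_n)\}\le E_\nu|\nabla f|^2.\tag{A.1}
\end{equation}
The first is Gaussian concentration. The second combines the logarithmic Sobolev and Talagrand inequalities, and it implies $E_\nu|\zeta|^2\le2n+2L^2$.

Put $\ell(\lambda,Y)=n^{-1}\sum_i\log d_\lambda(r_i)$. On $\Lambda$ we have $d_\lambda(x)\le2(1+x^2)$. On a compact subset of $\Lambda$ we also have $d_\lambda(x)\ge c(1+x^2)$. There, $m/d_\lambda$ is bounded, and by (C2) both $\log d_\lambda(r_i)$ and $m(r_i)/d_\lambda(r_i)$ are $CL_i$-Lipschitz in $Y_i$. Condition (C2) also gives
\begin{equation}
\log(1+|r_i|)\le L_i(1+|Y_i|).\tag{A.2}
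\end{equation}
Let $\widetilde m=(1,m^\top)^\top$ and $B_M=n^{-1}\sum_i1\{|r_i|\le M\}\,\widetilde m(r_i)\widetilde m(r_i)^\top$.

\begin{lemma}
Assume $\|\Sigma\|\le C_0$, (C2) and (C3). For each $\tau>0$ there are $M,\omega>0$ such that $\pi(B_M\succeq\omega I)\ge1-e^{-\tau n}$ for large $n$.
\end{lemma}

\begin{proof}
Outside an event of probability $e^{-2\tau n}$ we have $|Y|^2\le Cn$. Then, for a suitable $M$, at least three quarters of the sites in $\mathcal S$ have $|r_i|\le M$. Put $\omega=c_0\eps^2/4$. If $v^\top B_Mv<\omega$ for a unit vector $v$, at least half the sites in $\mathcal S$ have $r_i$ in
\[
\{x\in[-M,M]:|\widetilde v^\top\widetilde m(x)|\le2\eps\},
\]
where $\widetilde v$ is the point nearest to $v$ in a finite net of the sphere that does not depend on $n$. The polynomials $\widetilde v^\top\widetilde m$ are nonzero and lie in a compact set of nonzero polynomials. So these sets have length at most some $h(\eps)$ that tends to zero with $\eps$. By (C3), any $k$ residuals in $\mathcal S$ have joint density at most $C^k$. A union bound gives probability at most $C_\eps2^n\{Ch(\eps)\}^{c_0n/2}$. Take $\eps$ small.
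\end{proof}

\noindent\textbf{Step 1: the minimizer.}
Let $v_i=\min(r_i^2,C_0)$. For $\lambda=(0,s)$ with $s$ small, $\log d_\lambda(r_i)\ge s(v_i-1)-Cs^2$. The sum of the $v_i$ is $C\sqrt n$-Lipschitz in $Y$, so (A.1) and (C4) give $F(0,s)\le-tc_0s+Cs^2$. Hence $\inf F\le-c_1$ for some $c_1>0$.

By Jensen's inequality,
\[
F(\lambda)\ge-\frac tn\sum_iE_\pi\log\{1+2|\lambda|(1+r_i^2)\}.
\]
By (A.2), the average second moment of $\log(1+r_i^2)$ is bounded. The right side is therefore bounded below, and it tends to zero with $\lambda$, uniformly in $n$. Thus $F>-c_1/2$ when $|\lambda|<c_2$, for some $c_2>0$.

If $|\lambda|\ge c_2$, then $\mu$ and $\gamma$ are bounded, because $|\lambda|^2\le4\lambda_2=4/(1+\mu^2+\gamma^2)$. Define a law $\nu$ as follows. The $Y_i$ with $i\in\mathcal S$ are independent and uniform on $[\rho_i^{-1}(\mu)-\gamma,\rho_i^{-1}(\mu)+\gamma]$, and the other coordinates have their conditional prior law. By (C3), these intervals lie in a bounded set, $E_\nu|Y|^2\le Cn$, and
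\[
\mathrm{KL}(\nu\|\pi)\le|\mathcal S|\log(1/\gamma)+Cn .
\]
Under $\nu$ we have $d_\lambda(r_i)\le C\gamma^2$ on $\mathcal S$. Using (A.2) at the other sites,
\[
F(\lambda)\ge-tE_\nu\ell(\lambda,Y)-\frac1n\mathrm{KL}(\nu\|\pi)\ge(2t-1)\frac{|\mathcal S|}n\log\frac1\gamma-C .
\]
This is positive for small $\gamma$. So $F>-c_1/2$ outside a fixed compact subset of $\Lambda$, and the minimum is attained in that subset.

Under the law proportional to $\mathcal L_\lambda\pi$, the Hessian of $F$ is a covariance term plus the expectation of $tn^{-1}\sum_im(r_i)m(r_i)^\top/d_\lambda(r_i)^2$. The latter is positive definite, so the minimizer is unique. We also obtain $dQ/d\pi\le e^{Cn}$ and
\[
E_QT=0,\qquad\text{where}\quad T=\nabla_\lambda\ell(\lambda^*,Y)=\frac1n\sum_i\frac{m(r_i)}{d_{\lambda^*}(r_i)} .
\]

\noindent\textbf{Step 2: small values of $T$.}
We claim that, for every $\eps>0$,
\begin{equation}
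Q(|T|\le\eps)\ge e^{-o(n)}.\tag{A.3}
\end{equation}
Fix $\eta\in(0,1)$. Let $\widetilde\pi$ be the Gaussian law that is zero at the sites deleted in (C1) and has the block-diagonal covariance elsewhere. Positive semidefinite matrices satisfy $\|\Sigma_1^{1/2}-\Sigma_2^{1/2}\|\le\|\Sigma_1-\Sigma_2\|^{1/2}$. We can therefore write $Y\sim\pi$ and $\widetilde Y\sim\widetilde\pi$ as linear functions of one $\zeta$ so that their difference on the retained sites has norm at most $\sqrt\eta\,|\zeta|$. On the deleted sites, $\sum L_i^2\le C\sqrt\eta\,n$.

Suppose that $|f(y)-f(\widetilde y)|\le C\sum_iL_i|y_i-\widetilde y_i|$. Then $|f(Y)-f(\widetilde Y)|\le C\eta^{1/4}\sqrt n\,|\zeta|$. When the law of $\zeta$ is tilted by either $e^{f(Y)}$ or $e^{f(\widetilde Y)}$, (A.1) gives $E|\zeta|\le C\sqrt n$. Jensen's inequality under each tilt yields
\begin{equation}
|\log E_\pi e^f-\log E_{\widetilde\pi}e^f|\le C\eta^{1/4}n.\tag{A.4}
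\end{equation}
This applies to $f=\log\mathcal L^*-n|T|$ and to $f_v=\log\mathcal L^*-nv^\top T$ with $|v|\le1$.

Choose $v$ to minimize $E_{\widetilde\pi}e^{f_v}$ over the unit ball, and let $\nu\propto e^{f_v}\widetilde\pi$. The first-order condition is $v^\top E_\nu T=|E_\nu T|$. The blocks are independent under $\nu$, and $T$ is an average of bounded terms. Hence
\[
E_\nu(|T|-v^\top T)\le E_\nu|T-E_\nu T|\le C\sqrt{b(\eta)/n}.
\]
Jensen's inequality gives $\log E_{\widetilde\pi}e^f\ge\log E_{\widetilde\pi}e^{f_v}-C\sqrt{b(\eta)n}$. Applying (A.4) to both sides and subtracting $\log E_\pi\mathcal L^*$,
\[
\log E_Qe^{-n|T|}\ge\log E_Qe^{-nv^\top T}-C\eta^{1/4}n-C\sqrt{b(\eta)n}.
\]
The first term on the right is nonnegative because $E_QT=0$. As $\eta$ is arbitrary, $E_Qe^{-n|T|}\ge e^{-o(n)}$. The left side is at most $Q(|T|\le\eps)+e^{-n\eps}$, which proves (A.3).

\medskip\noindent\textbf{Step 3: part (a).}
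By Lemma 1 and the bound on $dQ/d\pi$, we can choose $\mathcal G=\{B_M\succeq\omega I\}$ with $Q(\mathcal G^c)\le e^{-n}$. On $\mathcal G$, the Hessian of $\ell(\cdot,Y)$ is at most $-cI$ throughout $\Lambda$. If also $|T|\le\eps$ with $\eps$ small, then $\ell(\cdot,Y)$ has a stationary point $\widehat\lambda\in\Lambda$ with
\[
|\widehat\lambda-\lambda^*|\le C\eps,\qquad \ell(\widehat\lambda,Y)\le\ell(\lambda^*,Y)+C\eps^2.
\]
Equality holds in (3) at $\widehat\lambda$, so $R^t\ge e^{-C\eps^2n}\mathcal L^*$ on this event. By (A.3), $E_\pi R^t\ge e^{-C\eps^2n-o(n)}E_\pi\mathcal L^*$. Since $\eps$ is arbitrary and $R^t\le\mathcal L^*$ everywhere, (a) follows.

\medskip\noindent\textbf{Step 4: part (b).}
The Hessian of $\ell$ is bounded near $\lambda^*$. If $|T|>\eps$, then (3) at $\lambda^*+c\eps T/|T|$ gives $R^t\le e^{-c\eps^2n}\mathcal L^*$. By (a), the event $\mathcal G\cap\{|T|\le\eps\}$ therefore has $\Pi$-probability exponentially close to one.

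Take $Y$ in this event and change $k$ coordinates to obtain $y$. This changes $T$ and $B_M$ by $O(k/n)$. If $k/n$ is small enough, the argument of Step 3 gives $|\widehat\lambda(y)-\lambda^*|\le C\eps$ as well. By (3), $R^t(y)/R^t(Y)$ lies between the values of $\mathcal L_\lambda(y)/\mathcal L_\lambda(Y)$ at $\lambda=\widehat\lambda(y)$ and $\lambda=\widehat\lambda(Y)$. Only $k$ factors of this ratio differ from one, and $\sup_x|\log d_\lambda(x)-\log d_{\lambda^*}(x)|\le C|\lambda-\lambda^*|$. Rescaling $\eps$ proves (b). \qed

\section*{Appendix B: Proof of Theorem 2}

The series $\Sigma=C_0^{-1}\sum_{j\ge0}(I-\Omega/C_0)^j$ shows that the entries of $\Sigma$ are nonnegative and decay exponentially with distance. Hence Theorem 1 applies with probability tending to one, and $v=\Sigma\mathbf 1$ has bounded entries. Fix $\lambda$ in a compact convex subset of $\Lambda$ that contains the set given by Theorem 1, and put
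\[
\Phi(a)=\log E_\pi\prod_id_\lambda(a_i-Y_i)^{-t}.
\]
The partial derivatives of $\Phi$ are bounded. Changing variables to $r=a-Y$ shows that $\Phi(a)+a^\top\Omega a/2$ is convex.

\medskip\noindent\textbf{Step 1: boundary effects.}
Let $\psi_j=td_\lambda'(r_j)/d_\lambda(r_j)$, which is bounded. Under the posterior with likelihood $\mathcal L_\lambda$, Gaussian integration by parts gives
\[
EY_i^2=\Sigma_{ii}+\sum_j\Sigma_{ij}E(Y_i\psi_j)\le C+CE|Y_i|.
\]
Thus $EY_i^2\le C$, uniformly in $a$.

Let $U$ be a square of side $L\ge1$. Delete the $O(L)$ entries of $\Omega$ that join $U$ to its complement. The new matrix satisfies the same hypotheses, so the deleted part of the quadratic form has expectation $O(L)$ under both posteriors. By Jensen's inequality under each, $\Phi(a)$ is within $CL$ of a function of $a_U$ plus a function of $a_{U^c}$.

Let $v_U$ equal $v$ on $U$ and zero elsewhere, and put $\Delta(a,s)=\Phi(a+sv_U)-\Phi(a)$. It follows that
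\begin{equation}
|\Delta(a,s)-\Delta(\widetilde a,s)|\le CL\quad\text{if}\quad\sum_{i\in U}|a_i-\widetilde a_i|\le2L.\tag{B.1}
\end{equation}

\noindent\textbf{Step 2: good squares.}
Fix $\eps>0$. Let $\mathrm{osc}(a,h)$ be the oscillation of $v_U^\top\nabla\Phi$ over all $\widetilde a$ with $\sum_{i\in U}|a_i-\widetilde a_i|\le h$. Call $U$ \emph{good at $a$} if $\mathrm{osc}(a,L)\le\eps L^2$. This property depends only on $a_U$.

For an integer $N$, put $s=N/L$, $a^k=a+ksv_U$ and $q_k=\Delta(a^k,s)/s$. Since $|q_k|\le CL^2$, some $k\in\{1,\ldots,N\}$ has $q_k-q_{k-1}\le CL^2/N$. If $\sum_{i\in U}|a_i^k-\widetilde a_i|\le2L$, then (B.1) and $\nabla^2\Phi\succeq-C_0I$ give
\[
q_{k-1}-C(L^2/N+NL)\le v_U^\top\nabla\Phi(\widetilde a)\le q_k+C(L^2/N+NL).
\]
So $\mathrm{osc}(a^k,2L)\le\eps L^2$ if $N=N(\eps)$ is large and $L\ge N^2$.

Let $U'\subset U$ be empty or a square of side between $1$ and $cL/N$. Then $\sum_{i\in U'}|ksv_i|\le L$. Hence, for every $a$, the square $U$ is good at one or more of the points $a+ksv_{U\setminus U'}$, $1\le k\le N$. These shifts vanish on $U'$ and have Euclidean norm at most $CN^2$. Condition on $a^\circ$ and $\zeta_{U'}$. The Gaussian change of measure formula and the Cauchy-Schwarz inequality give
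\[
1\le\sum_{k=1}^NP(U\text{ is good at }a+ksv_{U\setminus U'})\le Ne^{CN^4}P(U\text{ is good at }a)^{1/2}.
\]
The conditional probability that $U$ is good at $a$ is therefore at least some $p_\eps>0$.

\medskip\noindent\textbf{Step 3: a second difference.}
Take nested square grids with sides $N^2=L_1<\cdots<L_j$, whose successive ratios are integers at least $N/c$. Choose $j$ with $(1-p_\eps)^j\le\eps$. By Step 2, given $a^\circ$, each site belongs to no good square with probability at most $\eps$. The maximal good squares that contain sites are disjoint and have total area at most $Cn$ for large $n$.

For $0<\delta\le\delta_0=c/L_j$, the points $a\pm\delta v$ lie in the set that defines $\mathrm{osc}(a,L)$ for every square of these grids. Sum over the maximal good squares and the remaining sites to get
\[
E\big[v^\top\{\nabla\Phi(a+\delta v)-\nabla\Phi(a-\delta v)\}\mid a^\circ\big]\le C\eps n .
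\]
Integrating in $\delta$ shows that $D_\lambda(\delta)=\Phi(a+\delta v)+\Phi(a-\delta v)-2\Phi(a)$ has conditional mean at most $C\eps\delta n$. It is $C\sqrt n$-Lipschitz in $\zeta$ and $Cn$-Lipschitz in $\lambda$. By (A.1) and a finite net of values of $\lambda$,
\begin{equation}
D_{\lambda^*}(\delta)\le C\eps\delta n+o_P(n).\tag{B.2}
\end{equation}

\noindent\textbf{Step 4: the marginals.}
Under $Q$, the vector $r$ has density proportional to
\[
\exp(-r^\top\Omega r/2+a^\top\Omega r)\prod_id_{\lambda^*}(r_i)^{-t}.
\]
Let $\Psi(\delta)=\log E_Q\exp(\delta\sum_ir_i)$. Since $\Omega v=\mathbf 1$, we have $\Psi(\delta)+\Psi(-\delta)=D_{\lambda^*}(\delta)+\delta^2\mathbf 1^\top v$. Fix $0<\delta\le\min(\eps,\delta_0/2)$. Convexity and (B.2) give
\[
\Psi'(\delta)-\Psi'(-\delta)\le\{\Psi(2\delta)+\Psi(-2\delta)\}/\delta\le C\eps n+o_P(n).
\]

Let $f=\sum_i\varphi_i(r_i)$ with each $\varphi_i$ $1$-Lipschitz, and let $Q^f\propto e^{\delta f}Q$. A density $p_1$ on $\mathbb R^n$ stochastically dominates a density $p_2$ if $p_1(x\vee y)p_2(x\wedge y)\ge p_1(x)p_2(y)$ for all $x,y$ (Preston, 1974). The off-diagonal entries of $\Omega$ are nonpositive, so this criterion places both $Q$ and $Q^f$ between the tilts of $Q$ by $\exp(\pm\delta\sum_ir_i)$. The $\mathcal W_1$ distances between their marginals therefore sum to at most $\Psi'(\delta)-\Psi'(-\delta)$. By Jensen's inequality and Theorem 1(a),
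\[
E_\Pi f\le\delta^{-1}\log E_Qe^{\delta f}+o(n)\le E_{Q^f}f+o(n)\le E_Qf+C\eps n+o_P(n),
\]
uniformly in the $\varphi_i$. The supremum of $E_\Pi f-E_Qf$ is $\sum_i\mathcal W_1(\Pi_i,Q_i)$, and $\eps$ is arbitrary. \qed

\section*{Appendix C: Proof of Theorem 3}

Write $\mathcal M(\xi)=E_{\pi_\xi}R^t$, and let $\overline{\mathcal M}$ be its prior mean. Let $\zeta_0\sim N(0,1)$, and let $\mathcal D$ be the set of nonnegative polynomials $d$ of degree at most $J$ with $Ed(\zeta_0)=1$. This set is compact and convex, and its members have the form $d_\lambda$. Put
\[
d^\circ(x)=\frac{1+x^J}{1+E\zeta_0^J},\qquad\mathcal D_\eps=\{d\in\mathcal D:d\ge\eps d^\circ\}=(1-\eps)\mathcal D+\eps d^\circ .
\]
For $A\ge0$ and $d\in\mathcal D_\eps$, let $F(\xi,d)=n^{-1}\log E_{\pi_\xi}\prod_id(r_i)^{-t}$, and let $\bar F$ be its expectation over $Z$. By (3), $n^{-1}\log\mathcal M(\xi)\le F(\xi,d)$.

On $\mathcal D_\eps$, the function $\log d$ has bounded derivatives. So $F$ is $Cn^{-1/2}$-Lipschitz in $Z$. It is $C$-Lipschitz in $(\beta,\sqrt A,d)$ on compact sets, where for $\sqrt A$ we write $Y=\sqrt AK^{1/2}\zeta$ and use the bound on $E_\nu|\zeta|^2$ after (A.1). Concentration and a finite net give
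\begin{equation}
\sup|F-\bar F|=o_P(1)\tag{C.1}
\end{equation}
over $d\in\mathcal D_\eps$ and $\xi$ in any compact subset of $\mathbb R^p\times[0,\infty)$.

\medskip\noindent\textbf{Step 1: large hyperparameters.}
For each $\tau>0$ there is a compact $\Xi\subset\mathbb R^p\times[0,\infty)$ such that, with probability tending to one,
\begin{equation}
\mathcal M(\xi)\le E_{\pi_\xi}\prod_i\{2/(1+r_i^2)\}^t\le e^{-\tau n}\quad\text{for all }\xi\notin\Xi.\tag{C.2}
\end{equation}
The first inequality is (3). The density of $Y_{\mathcal S}$ is at most $(CA^{-1/2})^{|\mathcal S|}$ and $(1+x^2)^{-t}$ is integrable, which gives the second for large $A$. For bounded $A$, we have $|Y|^2\le Cn$ outside prior probability $2^{-tn}e^{-2\tau n}$, and we may assume $|Z-X\beta_0|^2\le Cn$. By (M), a fixed fraction of the entries of $X(\beta-\beta_0)$ exceed $c|\beta-\beta_0|$ in absolute value. When $|\beta|$ is large, the same is then true of the residuals, and (C.2) follows.

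\medskip\noindent\textbf{Step 2: the value at $A=0$.}
Define
\[
\ell^*(\beta)=\sup_{d\in\mathcal D}\frac1n\sum_iE\log d(Z_i-x_i^\top\beta).
\]
Restricting the supremum to $\mathcal D_\eps$ lowers it by less than $2\eps$ for small $\eps$. Hence $\ell^*$ is equicontinuous on compact sets. On such sets $c\le\ell^*\le C$, where the lower bound comes from $d=1+s(x^2-1)$ with $s$ small. We claim that, uniformly for $\beta_1$ in a compact set,
\begin{equation}
n^{-1}\log\overline{\mathcal M}\ge-t\ell^*(\beta_1)-o_P(1).\tag{C.3}
\end{equation}
By equicontinuity it suffices to treat a fixed $\beta_1$.

Given $\eps$, there is a finite family of open intervals with the following property. If $d$ has degree at most $J$, satisfies $Ed(\zeta_0)=1$ and is positive somewhere in each interval, then $(1-\eps)d+\eps d^\circ\in\mathcal D$. To see this, suppose that $d_k$ is a counterexample for the intervals $(j/k,(j+1)/k)$, $|j|\le k^2$. If the $d_k$ were unbounded, a normalized subsequence would converge to a nonzero nonnegative polynomial with Gaussian mean zero, which is impossible. So a subsequence converges to some $d\in\mathcal D$. Along it $|d_k-d|\le o(1)d^\circ$, a contradiction.

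Suppose that each interval contains a residual. Then the set of $\lambda$ with all $d_\lambda(r_i)>0$ is bounded. So $\sum_i\log d_\lambda(r_i)$ has a stationary point, where equality holds in (3). Mixing this polynomial twice with $d^\circ$ gives
\[
-\frac1n\log R\le\sup_{d\in\mathcal D_\eps}\frac1n\sum_i\log d(r_i)+4\eps .
\]
By Gaussian concentration, with probability tending to one the middle third of each interval contains at least $cn$ of the numbers $Z_i-x_i^\top\beta_1$. Let $|r-(Z-X\beta_1)|\le h\sqrt n$, with $h=h(\eps)$ small. Then each interval contains a residual, and by (C.1) the last bound is at most $\ell^*(\beta_1)+5\eps+o_P(1)$. This condition on $r$ has prior probability bounded away from zero, as is seen by taking $\beta$ near $\beta_1$ and $A$ small. This proves (C.3).

\medskip\noindent\textbf{Step 3: an identity.}
Fix $\beta_1$ and $d\in\mathcal D_\eps$. For $u\ge1$ define
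\[
\beta(u)=\beta_0+u(\beta_1-\beta_0),\quad A(u)=A_0(u^2-1),\quad d_u(x)=Ed\big(x/u+\sqrt{1-u^{-2}}\,\zeta_0\big).
\]
The map $d\mapsto d_u$ is the Ornstein-Uhlenbeck semigroup, which multiplies the $j$th Hermite coefficient by $u^{-j}$. Thus $u\,\partial_ud_u=d_u''-xd_u'$, and by Jensen's inequality $d_u\in\mathcal D_{\eps u^{-J}}$.

Let $\langle\cdot\rangle$ denote expectation under the posterior of $Y$ with hyperparameter $\xi(u)=(\beta(u),A(u))$ and likelihood $\prod_id_u(r_i)^{-t}$. Put $\psi_i=td_u'(r_i)/d_u(r_i)$, and let $\psi_i'$ be its derivative in $r_i$. Define
\[
S=E\langle\psi\psi^\top\rangle,\qquad H=E\langle\operatorname{diag}(\psi_i')\rangle,\qquad V=S-E\langle\psi\rangle\langle\psi\rangle^\top\succeq0 .
\]
We claim that
\begin{equation}
nu\frac{d}{du}\bar F(\xi(u),d_u)=\tr\{(A_0K-I/t)S\}-\tr(\Gamma_0V).\tag{C.4}
\end{equation}
Let $\delta=X(\beta_0-\beta(u))$, so that $a=Z-X\beta(u)\sim N(\delta,\Gamma_0)$. The variation of $A$ contributes $(A+A_0)\tr\{K(S-H)\}$ to the left side, by the heat equation. The variation of $\beta$ contributes $-\delta^\top E\langle\psi\rangle$. Since $td_u''(r_i)/d_u(r_i)=\psi_i'+\psi_i^2/t$, the variation of $d_u$ contributes
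\[
E\langle(a-Y)^\top\psi\rangle-\tr H-(\tr S)/t .
\]
Gaussian integration by parts, in $a$ and in $Y$ respectively, gives
\begin{equation}
E(a-\delta)^\top\langle\psi\rangle=\tr\{\Gamma_0(H-V)\},\qquad E\langle Y^\top\psi\rangle=A\tr\{K(S-H)\}.\tag{C.5}
\end{equation}
Adding the three contributions proves (C.4).

\medskip\noindent\textbf{Step 4: part (a).}
By (C.2) and (C.3), we may restrict $\xi=(\beta,A)$ to a compact set $\Xi$. Given $\xi$, put $\bar u=(1+A/A_0)^{1/2}$ and $\beta_1=\beta_0+(\beta-\beta_0)/\bar u$. The path of Step 3 then runs from $(\beta_1,0)$ to $\xi$. Choose $d\in\mathcal D_\eps$ with $\bar F((\beta_1,0),d)\le-t\ell^*(\beta_1)+2t\eps$. Under the hypothesis of (a), the right side of (C.4) is at most $-c\tr S$. We show that $\tr S\ge cn$ along the path, with $c$ independent of $\eps$.

Since $\ell^*\ge c$ and $\log d\le d-1$, the polynomial $d$ is at distance at least $c$ from the constant $1$ when $\eps$ is small. So is $d_u$ for $u\le\bar u$. As $Ed_u(\zeta_0)=1$ and $\mathcal D$ is compact, $|d_u'/d_u|\ge c$ on some interval of length $c$ in $[-1,1]$. Thus $\psi_i^2\ge\chi(r_i)$ for a $1$-Lipschitz tent function $\chi$ whose height and width are bounded below.

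If $Y$ is drawn from its prior, independently of $Z$, then $r_i$ is normal with bounded mean and with variance in $[1,C]$. In that case $E\chi(r_i)\ge c$. By (A.1), the squared $\mathcal W_2$ distance between the prior and the posterior $\langle\cdot\rangle$ is at most $C\langle|\psi|^2\rangle$. Therefore $\tr S\ge cn-C(n\tr S)^{1/2}$, which implies $\tr S\ge cn$.

Now integrate (C.4), apply (C.1) and let $\eps\to0$. Uniformly on $\Xi$,
\begin{equation}
n^{-1}\log\mathcal M(\beta,A)\le-t\ell^*(\beta_1)-cA+o_P(1).\tag{C.6}
\end{equation}
Comparison with (C.3) gives $\Pi(A>\eta)\to0$. For any $\tau$, the prior probability of $\{|Y|^2>\eta n,\ A\le\eta'\}$ is at most $e^{-\tau n}$ if $\eta'$ is small. Since $R\le1$ and $\overline{\mathcal M}\ge e^{-Cn}$, it follows that $\Pi(|Y|^2>\eta n)\to0$.

Let $J=2$. By symmetry and concavity, the supremum that defines $\ell^*(\beta_0)$ may be restricted to $d=1+s(x^2-1)$ with $c\le s\le1$. The quantity $E\log\{1-s+s(z+\sigma\zeta_0)^2\}$ is continuous in $(s,z,\sigma)$ for $\sigma\ge1$, and it is strictly increasing in $|z|$. A fixed fraction of the entries of $X(\beta-\beta_0)$ exceed $c|\beta-\beta_0|$ in absolute value. Hence $\ell^*(\beta_1)\ge\ell^*(\beta_0)+c_\eta$ when $|\beta-\beta_0|>\eta$, with $c_\eta>0$. By (C.3) and (C.6), $\Pi(|\beta-\beta_0|>\eta)\to0$.

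\medskip\noindent\textbf{Step 5: part (b).}
Let $f(A,s)$ be $\bar F$ at $\beta=\beta_0$ and $d=1+s(x^2-1)$. This function does not depend on $n$, is smooth on $[0,\infty)\times(0,1)$ and is strictly convex in $s$. It has an interior minimizer $s_A$. For $A=0$, this holds because $\partial_sf$ tends to $-tA_0$ as $s\to0$ and to $+\infty$ as $s\to1$. For $A>0$, conditions (C1)--(C4) hold with probability tending to one, locally uniformly in $\xi$. So Theorem 1, (C.1) and symmetry show that $(0,s_A)$ minimizes $\bar F((\beta_0,A),d_\lambda)$ over $\Lambda$.

By strict convexity $s_A$ is continuous, and $g(A)=f(A,s_A)$ satisfies $g'(A)=\partial_Af(A,s_A)$. Let $S,H,V$ now refer to a single site. Then $g'=(S-H)/2$, and (C.4) becomes
\begin{equation}
2(A+A_0)g'(A)=(A_0-1/t)S-(1+A_0)V.\tag{C.7}
\end{equation}
At $A=0$ we have $V=0$, so $g'(0)>0$. Also $g(A)\le f(A,1/2)\to-\infty$ as $A\to\infty$. The maximizers of $g$ therefore form a compact set $\mathcal A\subset(0,\infty)$.

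For $d=1+s(x^2-1)$, the function $z\mapsto E_{\pi_\xi}d(z-Y_1)^{-t}$ is even and strictly decreasing in $|z|$. As in Step 4, this gives, uniformly on $\Xi$,
\[
n^{-1}\log\mathcal M(\beta,A)\le g(A)-c_\eta1\{|\beta-\beta_0|>\eta\}+o_P(1).
\]
Theorem 1(a) gives the lower bound $g(A)-C|\beta-\beta_0|-o_P(1)$, locally uniformly for $A>0$. So the posterior of $\xi$ concentrates on every neighborhood of $\{\beta_0\}\times\mathcal A$. This proves the first claim of (b).

Let $A\in\mathcal A$, so that $S=H$, and put $\bar S=S-V=E\langle\psi\rangle^2$. Integration by parts and (C.5) give
\[
\langle Y\rangle=A\langle\psi\rangle,\quad E\langle Y\psi\rangle=0,\quad E\langle Y^2\rangle=A,\quad Ea\langle Y\rangle=(1+A_0)A\bar S .
\]
The Cauchy-Schwarz inequality for $Y-\langle Y\rangle$ and $\psi-\langle\psi\rangle$ reads $(A\bar S)^2\le(A-A^2\bar S)V$. That is, $A\bar S\le V/S$. By (C.7), $V/S=(A_0-1/t)/(1+A_0)$. Hence $Ea\langle Y\rangle\le A_0-1/t$.

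Finally, take $\xi$ in a small neighborhood of $\{\beta_0\}\times\mathcal A$. By (C.1), $\lambda^*$ is close to $(0,s_A)$. By the uniform law of large numbers, the $Q$-mean of $n^{-1}Y^\top(Z-X\beta_0)$ is then at most $A_0-1/t+\eta/2$, with probability tending to one. Under $Q$ the $Y_i$ are independent. They are uniformly sub-Gaussian, because each has a normal prior and a Lipschitz log-likelihood. The event in (b) thus has $Q$-probability at most $e^{-cn}$, and Theorem 1(a) transfers this to $\Pi$. \qed

\section*{Appendix D: Proof of Theorem 4}

Define $B_M$ as in Appendix A for the present $m$, and put $\bar m=n^{-1}\sum_im(r_i)$.

\begin{lemma}
If $B_M\succeq\omega I$ and $|\bar m|\le c$, then the EL and the ETEL are both at least $\exp(-Cn|\bar m|^2)$. The constants depend only on $m$, $M$ and $\omega$.
\end{lemma}

\begin{proof}
The weights defined by
\[
nw_i=1-1\{|r_i|\le M\}\,\widetilde m(r_i)^\top B_M^{-1}(0,\bar m^\top)^\top
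\]
satisfy the constraints, and $|nw_i-1|\le C|\bar m|$. The numbers $nw_i-1$ sum to zero, so $\sum_i\log nw_i\ge-Cn|\bar m|^2$.

The ETEL weights are proportional to $e^{\lambda^\top m(r_i)}$, where $\lambda$ minimizes $\phi(\lambda)=n^{-1}\sum_ie^{\lambda^\top m(r_i)}$. This convex function has gradient $\bar m$ at zero and Hessian at least $cI$ on the unit ball. So the minimizer exists and satisfies $|\lambda|\le C|\bar m|$. Since $\phi(\lambda)\le1$, we get $\sum_i\log nw_i=n\lambda^\top\bar m-n\log\phi(\lambda)\ge-Cn|\bar m|^2$.
\end{proof}

Let $R\le1$ denote either likelihood. The components of $\widetilde m(e_1)$ are linearly independent. So there are $M$ and $\omega$ such that $B_M\succeq\omega I$ whenever $\mathcal W_k(\widehat P_r,P_0)$ is small. In that case H\"older's inequality gives $|\bar m|\le C\mathcal W_k(\widehat P_r,P_0)$, and Lemma 2 gives
\begin{equation}
R\ge\exp\{-Cn\,\mathcal W_k^2(\widehat P_r,P_0)\}.\tag{D.1}
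\end{equation}

Put $h=Ku$. The matrices $K\Gamma_0^{-2}$ and $K^{3/2}\Gamma_0^{-2}$ have norms bounded in terms of $A_0$ alone. The Marcinkiewicz-Zygmund inequality therefore gives $E|h_i|^k\le C$. Also $Eu^\top Ku=\tr(K\Gamma_0^{-3})\le Cn$. With probability as close to one as we wish, $\sum_i|h_i|^k\le C_1n$ and $u^\top Ku\le C_1n$ for a constant $C_1$. Fix such data.

For $\delta>0$, the Gaussian change of measure formula gives
\[
E_{\pi_\xi}R^t(Y)=E_{\pi_\xi}\Big[R^t(Y-\delta h)\exp\Big\{\frac{\delta u^\top Y-\delta^2u^\top Ku/2}{A}\Big\}\Big].
\]
On $\mathcal E_n$, the exponent is at least $n\delta\kappa/(2A_1)$ if $\delta\le\kappa/C_1$. There, the residuals at $Y-\delta h$ have empirical law within $\eta_n+C\delta$ of $P_0$ in $\mathcal W_k$. By (D.1), for small $\delta$ and large $n$,
\[
E_{\pi_\xi}R^t\ge\pi_\xi(\mathcal E_n)\exp\big[n\{\delta\kappa/(2A_1)-C(\eta_n+\delta)^2\}\big].
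\]
For a small fixed $\delta$, the right side is at least $e^{cn}\pi_\xi(\mathcal E_n)\ge e^{cn}E_{\pi_\xi}R^t1_{\mathcal E_n}$. Integrating over $\xi$ gives $\Pi(\mathcal E_n)\le e^{-cn}$.

At the true values $r=e$, so $\mathcal W_k(\widehat P_r,P_0)\to0$ in probability. Also $u^\top Y^0$ has mean $\tr(A_0K\Gamma_0^{-2})$ and variance $O(n)$. This proves the last assertion. \qed

\section*{Appendix E: Proof of Theorem 5}

Let $\mathcal L_G=\exp\{-\sum_i(r_i^2-1)/2\}$, $\Gamma=I+AK$, $a=Z-X\beta$ and $\xi_0=(\beta_0,A_0)$. Then
\[
\mathcal N(\xi)=E_{\pi_\xi}\mathcal L_G=e^{n/2}(\det\Gamma)^{-1/2}\exp(-a^\top\Gamma^{-1}a/2).
\]
Under the normal posterior $P_\xi\propto\mathcal L_G\pi_\xi$, the vector $r$ has law $N(b,I-\Gamma^{-1})$, where $b=\Gamma^{-1}a$. We work on the event $|Z-X\beta_0|^2\le Cn$, whose probability tends to one. On compact sets, $b/\sqrt n$ and $n^{-1}\log\mathcal N$ are then bounded and Lipschitz in $\xi$.

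\medskip\noindent\textbf{Step 1: lower bound.}
We have
\[
E_{P_\xi}\bar m=n^{-1}\big(\mathbf 1^\top b,\ |b|^2-\tr\Gamma^{-1}\big)^\top .
\]
At $\xi_0$ this vector has mean zero and variance $O(1/n)$, because $Ee_1^4<\infty$. It is Lipschitz in $\xi$, and the variance of $\bar m$ under $P_\xi$ is $O(1/n)$. Hence $E_{P_\xi}|\bar m|^2=O_P(1/n)$, uniformly for $|\xi-\xi_0|\le n^{-1/2}$.

For these $\xi$ we have $dP_\xi/d\pi_\xi\le e^{Cn}$, so Lemma 1 gives $M$ and $\omega$ with $P_\xi(B_M\succeq\omega I)\to1$. By Lemma 2, $R^{t_n}/\mathcal L_G\ge\exp\{-O_P(t_n+\sqrt n)\}$ with $P_\xi$-probability at least $1/2$. The prior mass of this set of $\xi$ is at least a negative power of $n$. Therefore
\begin{equation}
\overline{\mathcal M}\ge\mathcal N(\xi_0)\,e^{-o_P(n)}.\tag{E.1}
\end{equation}
Since $R^{t_n}\le R$ for large $n$, (C.2) with $t=1$ lets us restrict $\xi$ to a compact set $\Xi$. The proof of (C.2) did not use normal errors.

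\medskip\noindent\textbf{Step 2: upper bound.}
Apply (3) with $\lambda=(0,1/(2t_n))$, and replace $r_i^2$ by $\min(r_i^2,\tau)$. For each fixed $\tau$,
\[
R^{t_n}\le e^{o(n)}\mathcal L_G\Upsilon,\qquad\Upsilon=\exp\Big\{\frac12\sum_i(r_i^2-\tau)_+\Big\}.
\]
Under $P_\xi$ write $r=b+z$. On $\Xi$, the covariance of $z$ is at most $(1-c)I$. Fix $q>1$ with $q^2(1-c)<1$. Since $r_i^2\le qz_i^2+Cb_i^2$,
\[
\Upsilon^q\le\exp\Big\{\frac q2\sum_i(Cb_i^2-\tau/2)_+\Big\}\prod_i\big(1+e^{-\tau/4}e^{q^2z_i^2/2}\big).
\]
For any set $U$ of sites, $E\exp(q^2|z_U|^2/2)\le C^{|U|}$. Expanding the product shows that its expectation is at most $(1+Ce^{-\tau/4})^n$.

The remaining exponent is at most $C\sum_i(|b_i|-c\sqrt\tau)_+^2$. At each $\xi$ this sum has expectation at most $Cn/\tau$, because $Eb_i^4\le C$. Its square root is $C\sqrt n$-Lipschitz in $\xi$, uniformly in $\tau$. Given $\eps>0$, choose first a fine net of $\Xi$ and then a large $\tau$. For large $n$, with probability at least $1-\eps$, H\"older's inequality then gives
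\begin{equation}
E_{\pi_\xi}R^{t_n}1_{\mathcal E}\le e^{\eps n}\,\mathcal N(\xi)\,P_\xi(\mathcal E)^{1-1/q}\tag{E.2}
\end{equation}
for all $\xi\in\Xi$ and all events $\mathcal E$.

\medskip\noindent\textbf{Step 3: conclusion.}
The expectation of $\log\{\mathcal N(\xi_0)/\mathcal N(\xi)\}$ depends only on the first two moments of $Z$. It equals the Kullback-Leibler divergence of $N(X\beta_0,\Gamma_0)$ from $N(X\beta,\Gamma)$, which by (M) is at least $cn|\xi-\xi_0|^2$ on $\Xi$. Its variance is $O(n)$. By a finite net, uniformly on $\Xi$,
\[
n^{-1}\log\{\mathcal N(\xi)/\mathcal N(\xi_0)\}\le-c|\xi-\xi_0|^2+o_P(1).
\]
Together with (E.1) and (E.2), this proves consistency.

Let $f(Y)$ be $1$-Lipschitz for the metric $\min(|y-\widetilde y|/\sqrt n,1)$. Gaussian concentration gives $P_\xi(|f-E_{P_\xi}f|>\eta)\le2e^{-n\eta^2/2}$. Comparing means and square roots of covariances gives $|E_{P_\xi}f-E_{P_{\xi_0}}f|\le C|\xi-\xi_0|^{1/2}$. By (E.1), (E.2) and consistency,
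\[
\sup_f|E_\Pi f-E_{P_{\xi_0}}f|\to0\quad\text{in probability.}
\]
The law of $Y$ under $P_{\xi_0}$ is the kriging distribution, so Kantorovich duality provides the coupling. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aizenman, M. and Wehr, J. (1990). ``Rounding effects of quenched randomness on first-order phase transitions.'' \emph{Communications in Mathematical Physics}, 130, 489--528.
\item Chang, J., Tang, C. Y., and Zhu, Y. (2024). ``Bayesian penalized empirical likelihood and Markov chain Monte Carlo sampling.'' arXiv:2412.17354.
\item Chaudhuri, S. and Ghosh, M. (2011). ``Empirical likelihood for small area estimation.'' \emph{Biometrika}, 98, 473--480.
\item Chaudhuri, S., Mondal, D., and Yin, T. (2017). ``Hamiltonian Monte Carlo sampling in Bayesian empirical likelihood computation.'' \emph{Journal of the Royal Statistical Society, Series B}, 79, 293--320.
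\item Chib, S., Shin, M., and Simoni, A. (2018). ``Bayesian estimation and comparison of moment condition models.'' \emph{Journal of the American Statistical Association}, 113, 1656--1668.
\item Csisz\'ar, I. (1984). ``Sanov property, generalized $I$-projection and a conditional limit theorem.'' \emph{The Annals of Probability}, 12, 768--793.
\item Dario, P., Harel, M., and Peled, R. (2021). ``Quantitative disorder effects in low-dimensional spin systems.'' arXiv:2101.01711.
\item Deuschel, J.-D., Stroock, D. W., and Zessin, H. (1991). ``Microcanonical distributions for lattice gases.'' \emph{Communications in Mathematical Physics}, 139, 83--101.
\item Fay, R. and Herriot, R. (1979). ``Estimates of income for small places: an application of James-Stein procedures to census data.'' \emph{Journal of the American Statistical Association}, 74, 269--277.
\item Ghosh, S. and Chaudhuri, S. (2019). ``Maximum likelihood under constraints: degeneracies and random critical points.'' arXiv:1910.01396.
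\item Grend\'ar, M. and Judge, G. (2009). ``Asymptotic equivalence of empirical likelihood and Bayesian MAP.'' \emph{The Annals of Statistics}, 37, 2445--2457.
\item Hjort, N. L., McKeague, I. W., and Van Keilegom, I. (2009). ``Extending the scope of empirical likelihood.'' \emph{The Annals of Statistics}, 37, 1079--1111.
\item Hughes, J. and Haran, M. (2013). ``Dimension reduction and alleviation of confounding for spatial generalized linear mixed models.'' \emph{Journal of the Royal Statistical Society, Series B}, 75, 139--159.
\item Jahan, F., Kennedy, D. W., Duncan, E. W., and Mengersen, K. L. (2022). ``Evaluation of spatial Bayesian empirical likelihood models in analysis of small area data.'' \emph{PLoS ONE}, 17, e0268130.
\item Lazar, N. (2003). ``Bayesian empirical likelihood.'' \emph{Biometrika}, 90, 319--326.
\item Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.
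\item Monahan, J. and Boos, D. (1992). ``Proper likelihoods for Bayesian analysis.'' \emph{Biometrika}, 79, 271--278.
\item Owen, A. B. (1988). ``Empirical likelihood ratio confidence intervals for a single functional.'' \emph{Biometrika}, 75, 237--249.
\item Owen, A. B. (2001). \emph{Empirical Likelihood}. Chapman and Hall/CRC.
\item Porter, A. T., Holan, S. H., and Wikle, C. K. (2015). ``Bayesian semiparametric hierarchical empirical likelihood spatial models.'' \emph{Journal of Statistical Planning and Inference}, 165, 78--90. arXiv:1405.3880.
\item Preston, C. J. (1974). ``A generalization of the FKG inequalities.'' \emph{Communications in Mathematical Physics}, 36, 233--241.
\item Qin, J. and Lawless, J. (1994). ``Empirical likelihood and general estimating equations.'' \emph{The Annals of Statistics}, 22, 300--325.
\item Schennach, S. (2005). ``Bayesian exponentially tilted empirical likelihood.'' \emph{Biometrika}, 92, 31--46.
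\item Yang, Y. and He, X. (2012). ``Bayesian empirical likelihood for quantile regression.'' \emph{The Annals of Statistics}, 40, 1102--1131.
\item Zhong, X. and Ghosh, M. (2016). ``Higher-order properties of Bayesian empirical likelihood.'' \emph{Electronic Journal of Statistics}, 10, 3011--3044.
\end{list}

\end{document}
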